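\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{A sharp Tverberg theorem for CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every $r$, any $r(d+1)$ points in a $d$-dimensional complete CAT(0) space can be split into $r$ parts whose closed convex hulls have a common point. For $r\ge 2$ this number is optimal, already in a product of $d$ trees. No prime power assumption is needed.

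The main tool is a KKM theorem for Leray complexes. It contains Gale's colorful KKM theorem, and it also yields Tverberg type theorems for several spaces at once and for Pareto optima of convex functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Tverberg's theorem and the geometry of nonpositively curved metric spaces.
Tverberg~\cite{tver1966} proved that any $(d+1)(r-1)+1$ points in $\RR^d$ can be split into $r$ parts whose convex hulls have a common point.
The analogous statement for continuous maps from a simplex to $\RR^d$ holds when $r$ is a prime power, by B\'ar\'any--Shlosman--Sz\H{u}cs~\cite{bss1981}, \"Ozaydin~\cite{oza1987}, and Volovikov~\cite{vol1996}.
For all other $r$ it fails in high dimensions, by Mabillard--Wagner~\cite{mw2015} and Blagojevi\'c--Frick--Ziegler~\cite{bfz2019}.
The survey~\cite{bs2018} describes these developments.

Convex hulls make sense in every CAT(0) space, and Helly's theorem holds there with the Euclidean constant; see Kleiner~\cite{kle1999}, Farb~\cite{farb2009}, and Ivanov~\cite{iva2014}.
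The question of a Tverberg theorem for CAT(0) spaces was raised in~\cite{mo}.
The Euclidean statement cannot be carried over unchanged, since the three leaves of a tripod have no Tverberg partition into two parts.
So the problem is to find the correct number of points.

The closest earlier work is by Karasev~\cite{kar2012}, who studied continuous maps from a simplex to $d$-dimensional spaces.
For such maps $r(d+1)$ vertices may be needed to force $r$ disjoint faces with intersecting images, and this many suffice when $r$ is a prime power.
For CAT(0) spaces this gives the bound $q(d+1)$, where $q\ge r$ is the next prime power.
To our knowledge no better bound was known.
The estimates for abstract convexity spaces~\cite{pal2022,chjl2026} apply to all $r$, but do not give exact values.
The Euclidean proofs that work for all $r$, such as~\cite{tver1966,sar1992,rou2001}, depend on the linear structure.

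\begin{definition}
A \emph{Hadamard space} is a nonempty complete CAT(0) space $X$. We write $|xy|$ for the distance, and $\cconv\, E$ for the smallest closed convex set containing $E\subseteq X$.
We say that $X$ has \emph{dimension at most $d$} if every compact subset of $X$ has covering dimension at most $d$.
\end{definition}

By~\cite{kle1999} this notion agrees with Kleiner's geometric dimension.
Examples are Hadamard manifolds, Euclidean buildings, finite-dimensional CAT(0) cube complexes, and $\RR$-trees.
Local compactness is not assumed.
Our main result determines the Tverberg number of this class of spaces:

\begin{theorem}[CAT(0) Tverberg theorem]
\label{cat-tver}
Let $d\ge 1$ and $r\ge 2$ be integers.
Any $r(d+1)$ points in a Hadamard space of dimension at most $d$ can be split into $r$ parts $E_1,\ldots,E_r$, of $d+1$ points each, such that
$$
\cconv\, E_1\cap\dots\cap\cconv\, E_r\neq\emptyset.
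$$

On the other hand, some product of $d$ trees contains $r(d+1)-1$ points that have no partition into $r$ parts, of any sizes, with this property.
\end{theorem}

The common point can in fact be found in much smaller sets than the convex hulls.
Let $V$ be a finite set, and let $\Delta$ be the simplex of all nonnegative \emph{weights} $w=(w_a)_{a\in V}$ with sum $1$.
Given points $p_a\in X$ $(a\in V)$, the \emph{barycenter} $b(w)$ is the unique minimizer of
$$
F_w(z)=\sum_{a\in V} w_a|p_az|^2 .
$$

\begin{theorem}[CAT(0) Tverberg theorem for barycenters]
\label{cat-tver-bar}
Let $p_a$ $(a\in V)$ be points in a Hadamard space of dimension at most $d$, and let $|V|\ge r(d+1)$.
Then there are weights $t^1,\ldots,t^r\in\Delta$ with pairwise disjoint supports, each of size at most $d+1$, such that
$$
b(t^1)=\dots=b(t^r).
$$
\end{theorem}

\begin{remark}
The points $p_a$ need not be distinct, and no general position is required.
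\end{remark}

In Section~\ref{proof-sec} we reduce Theorem~\ref{cat-tver-bar} and the first part of Theorem~\ref{cat-tver} to a KKM theorem for Leray complexes.
That theorem is proved in Section~\ref{kkm-sec} by commutative algebra, without any group action.
Section~\ref{example-sec} contains the example for the second part of Theorem~\ref{cat-tver}.
Sections~\ref{several-sec} and~\ref{pareto-sec} give two further consequences, one for several spaces and one for convex functions.

\vspace*{3mm}
\noindent {\bf Open problems.}
Our extremal example uses branching geodesics.
In a $d$-dimensional Hadamard \emph{manifold} the topological Tverberg theorem shows that $(d+1)(r-1)+1$ points suffice when $r$ is a prime power.
For other $r$ our bound exceeds this number by $d$, and we do not decide whether the extra points are needed for manifolds.

We also do not know whether the closed convex hulls in Theorem~\ref{cat-tver} can be replaced by ordinary convex hulls. For Helly's theorem the corresponding step was made in~\cite{iva2014}.

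\section{Proof of the CAT(0) Tverberg theorem} \label{proof-sec}

We first translate the problem into the language of simplicial complexes.
A \emph{complex on $V$} is a nonempty family $K$ of subsets of $V$ that is closed under taking subsets.
Thus $\emptyset\in K$, but singletons need not belong to $K$.
The complex is \emph{$d$-Leray} if $\widetilde H_i(K[S];\QQ)=0$ for all $i\ge d$ and all induced subcomplexes $K[S]$, $S\subseteq V$.
A minimal non-face $S$ induces a sphere of dimension $|S|-2$.
Hence every non-face of a $d$-Leray complex contains a non-face of size at most $d+1$.

\begin{definition}
\label{kkm-family}
A \emph{$d$-Leray KKM family} assigns to each $w\in\Delta$ a $d$-Leray complex $K(w)$ on $V$ in such a way that
\begin{itemize}
\item[(a)] for every $S\subseteq V$ the set $\{w\in\Delta: S\in K(w)\}$ is open in $\Delta$;
\item[(b)] $\supp w\notin K(w)$ for every $w\in\Delta$.
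\end{itemize}
\end{definition}

We will show in Theorem~\ref{leray-kkm} that if $|V|\ge r(d+1)$, then some member of such a family has $r$ pairwise disjoint non-faces.
The task of this section is to build a suitable family.

We use the following standard properties of a Hadamard space $X$; see \cite[Chapters II.1--II.2]{bh1999} and~\cite{sturm2003}.
Geodesics are unique and depend continuously on their endpoints, so nonempty convex sets are contractible.
For every point $p$ and every geodesic $\gamma\colon[0,1]\to X$,
\begin{equation}
\label{cn}
|p\gamma(s)|^2\le (1-s)|p\gamma(0)|^2+s|p\gamma(1)|^2-s(1-s)|\gamma(0)\gamma(1)|^2 .
\end{equation}
Finally, if $E$ is a nonempty closed convex set, then every point $y$ has a nearest point $y'\in E$, and
\begin{equation}
\label{proj}
|py|^2\ge |py'|^2+|yy'|^2\qquad\text{for all } p\in E .
\end{equation}

The dimension of $X$ enters only through the next lemma.
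Arguments of this kind underlie the Helly theorems in~\cite{kle1999,farb2009,iva2014}.

\begin{lemma}
\label{nerve}
Let $X$ be a Hadamard space of dimension at most $d$. Then the nerve of any finite family of open convex subsets of $X$ is $d$-Leray.
\end{lemma}

\begin{proof}
Induced subcomplexes of a nerve are nerves of subfamilies.
So it is enough to show that the nerve $\mathcal N$ itself has no reduced rational cohomology in degrees $i\ge d$.
This is clear if all the sets are empty.
Otherwise let $U$ be their union.
By the nerve theorem \cite[Corollary 4G.3]{hat2002} there is a homotopy equivalence $g\colon\mathcal N\to U$; let $\varphi$ be a homotopy inverse.
As $X$ is contractible, $g$ extends to a map $\bar g$ from the cone over $\mathcal N$ to $X$.

Let $Z$ be the image of $\bar g$ and let $A=g(\mathcal N)\subseteq Z\cap U$.
Both sets are compact and $\dim Z\le d$.
Hence the \v{C}ech cohomology $\check H^{i+1}(Z,A;\QQ)$ vanishes, and the restriction $\check H^i(Z;\QQ)\to\check H^i(A;\QQ)$ is onto.
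Given $\alpha\in H^i(\mathcal N;\QQ)$, extend $(\varphi|_A)^*\alpha$ to a class $\beta$ on $Z$.
Then $\alpha=g^*\varphi^*\alpha$ is the restriction of the class $\bar g^*\beta$ from the cone.
So $\alpha$ is zero in reduced cohomology.
\end{proof}

\begin{proposition}
\label{family}
Let $X$ be a Hadamard space of dimension at most $d$, and let $u_a\colon X\to\RR$ $(a\in V)$ be continuous convex functions.
Suppose that $b\colon\Delta\to X$ is continuous and that $b(w)$ minimizes $\sum_a w_au_a$ for every $w$.
Put
$$
K(w)=\{S\subseteq V:\ \text{some } z\in X \text{ has } u_a(z)<u_a(b(w)) \text{ for all } a\in S\}.
$$
Then $K$ is a $d$-Leray KKM family.
Moreover, if $S\notin K(w)$, then $b(w)$ minimizes $\sum_a t_au_a$ for some $t\in\Delta$ with $\supp t\subseteq S$.
\end{proposition}

\begin{proof}
The complex $K(w)$ is the nerve of the open convex sets $\{u_a<u_a(b(w))\}$, so it is $d$-Leray by Lemma~\ref{nerve}.
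A point $z$ that witnesses $S\in K(w)$ remains a witness when $w$ changes slightly. This gives~(a).
A witness for $\supp w\in K(w)$ would have a smaller value of $\sum_a w_au_a$ than $b(w)$. This gives~(b).

Now let $S\notin K(w)$ and $y=b(w)$. Consider
$$
\Omega=\{e\in\RR^S:\ \text{some } z\in X \text{ has } e_a>u_a(z)-u_a(y) \text{ for all } a\in S\}.
$$
This set is nonempty and open, and it is convex because the $u_a$ are convex along geodesics.
It does not contain $0$.
So there is a nonzero $t\in\RR^S$ with $\langle t,e\rangle\ge0$ on $\Omega$.
Increasing the coordinates of a point of $\Omega$ keeps it in $\Omega$, so $t\ge0$, and we may normalize $\sum_a t_a=1$.
Letting $e_a$ decrease to $u_a(z)-u_a(y)$, we get $\sum_a t_au_a(z)\ge\sum_a t_au_a(y)$ for every $z\in X$.
\end{proof}

We apply the proposition to $u_a(z)=|p_az|^2$ and the barycenter map.
This map is the barycentric simplex of Kleiner~\cite{kle1999}.
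For hyperplane arrangements, Tverberg type results were obtained from a simplex of weighted least squares problems by Karasev--Matschke~\cite{km2014}.
We recall why $b$ is well defined and continuous.

The function $F_w$ inherits inequality~\eqref{cn}.
Taking $s=1/2$ shows that its minimizing sequences are Cauchy, so it has a minimizer $b(w)$.
Taking geodesics that start at $b(w)$ and letting $s\to0$ gives
\begin{equation}
\label{variance}
F_w(z)\ge F_w(b(w))+|z\,b(w)|^2\qquad\text{for all } z\in X.
\end{equation}
In particular the minimizer is unique.
By~\eqref{proj},
\begin{equation}
\label{in-hull}
b(w)\in\cconv\{p_a:a\in\supp w\}.
\end{equation}
Let $D$ be the diameter of $\{p_a:a\in V\}$. Closed balls are convex, so $|p_a\,b(w)|\le D$ for all $a$ and $w$.
Adding two instances of~\eqref{variance} yields
$$
2|b(w)\,b(w')|^2\le\sum_a (w_a-w'_a)\bigl(|p_a\,b(w')|^2-|p_a\,b(w)|^2\bigr)\le D^2\sum_a|w_a-w'_a| .
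$$
Thus $b$ is continuous.

Let $K$ be the family from Proposition~\ref{family}.
Theorem~\ref{leray-kkm}, with $K_1=\dots=K_r=K$, gives a point $w\in\Delta$ and pairwise disjoint non-faces $S_1,\ldots,S_r$ of $K(w)$, each of size at most $d+1$.
By Proposition~\ref{family}, $b(w)$ minimizes $F_{t^j}$ for some weight $t^j$ supported in $S_j$.
By uniqueness $b(t^j)=b(w)$ for all $j$, which proves Theorem~\ref{cat-tver-bar}.

If $|V|=r(d+1)$, we enlarge the sets $S_j$ to a partition of $V$ into parts of size $d+1$.
By~\eqref{in-hull} the point $b(w)$ lies in the closed convex hull of every part.
This proves the first part of Theorem~\ref{cat-tver}.
\qed

\section{A KKM theorem for Leray complexes} \label{kkm-sec}

We now prove the combinatorial statement used above.
It takes no extra work to let each part have its own family of complexes.

\begin{theorem}
\label{leray-kkm}
Let $d_1,\ldots,d_r\ge0$ be integers, and let $K_j$ be a $d_j$-Leray KKM family on $V$ for $j=1,\ldots,r$. Suppose that
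$$
|V|\ge (d_1+1)+\dots+(d_r+1).
$$

Then there exist $w\in\Delta$ and pairwise disjoint sets $S_1,\ldots,S_r\subseteq V$ such that $S_j\notin K_j(w)$ and $|S_j|\le d_j+1$ for all $j$.
\end{theorem}

\begin{remark}
A $0$-Leray complex is a simplex, so it is determined by the singletons that it omits.
For $d_j=0$, Definition~\ref{kkm-family} says that the sets $\{w:\{a\}\notin K_j(w)\}$, $a\in V$, form a closed KKM cover of $\Delta$.
Hence the case $d_1=\dots=d_r=0$, $|V|=r$, is Gale's colorful KKM theorem~\cite{gale1984}.
\end{remark}

\begin{remark}
As in Sarkaria's proof of Tverberg's theorem~\cite{sar1992}, we take $r$ copies of each element of $V$ and view partitions as colorful choices.
Colorful choices in Leray complexes are the subject of the topological colorful Helly theorem of Kalai--Meshulam~\cite{km2005}, which Fl{\o}ystad~\cite{flo2011} studied through free resolutions.
The complexes of ideals below are variants of the cellular complexes of Bayer--Sturmfels~\cite{bs1998}.
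\end{remark}

\begin{proof}
The bound on $|S_j|$ follows by passing to minimal non-faces.
For $r=1$ we may take $S_1=\supp w$ for any $w$.
So let $r\ge2$, put $n=|V|\ge 2$, and assume that the desired disjoint non-faces exist for no $w$.
For nonempty $A\subseteq V$ let $\Delta_A$ be the face of $\Delta$ with vertex set $A$.

\smallskip
\emph{Step 1: a triangulation.}
By~(a), for each $w\in\Delta$ there is a $\delta(w)>0$ such that every $w'\in\Delta$ with $\|w-w'\|<2\delta(w)$ satisfies
$$
\supp w\subseteq\supp w'\qquad\text{and}\qquad K_j(w)\subseteq K_j(w')\ \text{ for all } j .
$$
The open balls $O(w)$ with center $w$ and radius $\delta(w)$ cover $\Delta$.
Choose an iterated barycentric subdivision $\mathcal T$ of $\Delta$ so fine that the closed star of each vertex $v$ lies in one of these balls, say in $O(c(v))$.

If $v$ and $v'$ belong to a common simplex, then $O(c(v))$ and $O(c(v'))$ intersect.
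If in addition $\delta(c(v'))\le\delta(c(v))$, then $\|c(v)-c(v')\|<2\delta(c(v))$, and so $K_j(c(v))\subseteq K_j(c(v'))$ for all $j$.
For a simplex $\tau\in\mathcal T$ put $c(\tau)=c(v)$, where $v$ is a vertex of $\tau$ with the smallest value of $\delta(c(v))$.
Then, for all $j$,
\begin{equation}
\label{monotone}
K_j(c(\tau'))\subseteq K_j(c(\tau))\qquad\text{whenever }\tau'\subseteq\tau .
\end{equation}
If $\tau\subseteq\Delta_A$ and $c(\tau)=c(v)$ as above, then $\supp c(v)\subseteq\supp v\subseteq A$. So~(b) gives
\begin{equation}
\label{boundary}
A\notin K_j(c(\tau))\qquad\text{whenever }\tau\subseteq\Delta_A .
\end{equation}

\smallskip
\emph{Step 2: monomial ideals.}
Let $R=\QQ[x_{a,j}:a\in V,\ 1\le j\le r]$, with its fine grading by $\ZZ^{nr}$.
All modules are graded, and all homomorphisms preserve this grading.
For $\tau\in\mathcal T$ let $I_\tau\subseteq R$ be generated by the monomials
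\begin{equation}
\label{generators}
\prod_{j=1}^r\prod_{a\in S_j}x_{a,j},\qquad S_j\notin K_j(c(\tau))\ \text{ for all } j.
\end{equation}
Put $m_A=\prod_{a\in A}\prod_{j=1}^r x_{a,j}$.
By~\eqref{monotone} and~\eqref{boundary}, we have $I_\tau\subseteq I_{\tau'}$ for $\tau'\subseteq\tau$, and $m_A\in I_\tau$ for $\tau\subseteq\Delta_A$.

Recall Hochster's formula \cite[Corollary 5.12]{ms2005}.
The $q$-th term of the minimal free resolution of the Stanley--Reisner ideal of a complex $K$ has generators only in squarefree degrees $S$, and their number is $\dim\widetilde H_{|S|-q-2}(K[S];\QQ)$.
If $K$ is $d$-Leray, these generators thus have total degree at most $q+d+1$.
The ideal $I_\tau$ is the tensor product over $\QQ$ of the Stanley--Reisner ideals of the complexes $K_j(c(\tau))$, taken in $r$ disjoint sets of variables.
Tensoring their resolutions and using $\sum_j(d_j+1)\le n$, we obtain:
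\begin{equation}
\label{regularity}
\begin{gathered}
I_\tau\text{ has a free resolution whose $q$-th term}\\
\text{is generated in total degrees at most } q+n .
\end{gathered}
\end{equation}

For $a\in V$ let $P_a$ be the ideal generated by the products $x_{a,i}x_{a,j}$ with $i\ne j$. Put
$$
P=\sum_{a\in V}P_a,\qquad P_A=\bigcap_{a\in A}P_a=\prod_{a\in A}P_a,\qquad N=P_V .
$$
Since $r\ge2$, we have $m_A\in P_A$.
By our assumption, the sets $S_j$ in~\eqref{generators} are never pairwise disjoint.
Therefore $I_\tau\subseteq P$ for all $\tau$.
Note also that every monomial in $N$ has total degree at least $2n$ and, for each $a\in V$, involves some variable $x_{a,j}$.

\smallskip
\emph{Step 3: three chain complexes.}
Orient all simplices. Inside the simplicial chain complexes of $\Delta$ and of $\mathcal T$ with coefficients in $R$, consider
$$
G=\bigoplus_{\emptyset\ne A\subseteq V}Rm_A\cdot[\Delta_A],\qquad
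L=\bigoplus_{\emptyset\ne A\subseteq V}P_A\cdot[\Delta_A],\qquad
C=\bigoplus_{\tau\in\mathcal T}I_\tau\cdot[\tau].
$$
These are subcomplexes, because in each case the coefficient ideal grows when we pass to a face.
Summing the coefficients of $0$-chains defines augmentations $\eps_G$, $\eps_L$, $\eps_C$ to the module $P$, placed in homological degree $0$.

There is an inclusion $\iota\colon G\to L$.
The subdivision operator sends $[\Delta_A]$ to a signed sum of simplices $\tau\subseteq\Delta_A$.
As $m_A\in I_\tau$ for these simplices, it restricts to a chain map $\sd\colon G\to C$.
Both maps respect the augmentations:
\begin{equation}
\label{commute}
\eps_L\circ\iota=\eps_G=\eps_C\circ\sd .
\end{equation}

The map $\eps_L$ is a quasi-isomorphism.
Indeed, fix a monomial $\mu$ and let $A=\{a:\mu\in P_a\}$.
If $A$ is empty, then $L$ and $P$ both vanish in the degree of $\mu$.
Otherwise, in this degree $\eps_L$ is the augmentation of the rational chain complex of the simplex $\Delta_A$.

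\smallskip
\emph{Step 4: the contradiction.}
We work in the derived category $\mathcal D$ of graded $R$-modules; see \cite[Chapter 10]{wei1994}.
Write $M[p]$ for a module $M$ placed in homological degree $p$.
The top term of $L$ is $L_{n-1}=N$, so the projection onto it is a chain map $\pi\colon L\to N[n-1]$. Define
$$
\theta=\pi\circ\eps_L^{-1}\in\Hom_{\mathcal D}(P,N[n-1]).
$$

We claim that $\Hom_{\mathcal D}(C,N[n-1])=0$.
The skeleta of $\mathcal T$ give a finite filtration of $C$ whose quotients are finite direct sums of complexes $I_\tau[p]$ with $p\ge0$.
So it suffices to show that
$$
\Hom_{\mathcal D}(I_\tau[p],N[n-1])=\Ext^{q}(I_\tau,N),\qquad q=n-1-p,
$$
vanishes. This is clear for $q<0$.
For $0\le q\le n-1$, by~\eqref{regularity} the $q$-th term of a free resolution of $I_\tau$ is generated in total degrees at most $2n-1$.
The module $N$ is zero in these degrees, so this term has no nonzero homomorphism to $N$.
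The claim follows.

In particular $\theta\circ\eps_C=0$, and~\eqref{commute} gives
$$
\pi\circ\iota=\theta\circ\eps_L\circ\iota=\theta\circ\eps_C\circ\sd=0\qquad\text{in }\mathcal D .
$$
Since $G$ is a bounded complex of free modules, the chain map $\pi\circ\iota$ is then null-homotopic.
That is, there is a homomorphism $h\colon G_{n-2}\to N$ with $\pi\circ\iota=h\circ\partial$ on $G_{n-1}$.
The module $G_{n-2}$ is generated in the degrees of the monomials $m_{V\setminus\{a\}}$, $a\in V$.
Such a monomial involves none of $x_{a,1},\ldots,x_{a,r}$, so $N$ is zero in its degree.
Hence $h=0$.
But $\pi\circ\iota$ sends $m_V\cdot[\Delta]$ to $m_V\ne0$, a contradiction.
\end{proof}

\section{An extremal example in a product of trees} \label{example-sec}

For continuous maps to $d$-dimensional polyhedra, the need for $r(d+1)$ vertices was shown in~\cite{kar2012}.
To get the same lower bound for geodesic convex hulls we use a product of stars.
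The next theorem completes the proof of Theorem~\ref{cat-tver}.

\begin{theorem}
\label{example}
Let $d\ge1$, $r\ge2$, and $n=r(d+1)-1$.
Let $Y$ be the tree consisting of $n$ half-lines glued at a common endpoint $o$, and let $X=Y^d$ with the Euclidean product metric.

Then $X$ contains $n$ points that have no partition into $r$ parts with intersecting closed convex hulls.
\end{theorem}

\begin{remark}
\label{compact-example}
The space $X$ is a Hadamard space of dimension $d$, since it is a product of trees and a finite union of closed $d$-dimensional orthants.
Cutting the half-lines off at a large finite length gives a compact example.
\end{remark}

\begin{proof}
Number the half-lines by $1,\ldots,n$ and put $M=d+1$.
Let $p_a\in X$ be the point whose $i$-th coordinate lies on the half-line $a$ at distance $M^{2ai}$ from $o$, for $i=1,\ldots,d$.
Write $\mathbf o=(o,\ldots,o)$ and $H_S=\cconv\{p_a:a\in S\}$.

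Let $Y_S$ be the union of the half-lines with numbers in $S$.
The set $(Y_S)^d$ is closed and convex, so it contains $H_S$.
Hence $H_S\cap H_{S'}\subseteq\{\mathbf o\}$ for disjoint $S$ and $S'$.
The common point of a partition could therefore only be $\mathbf o$.
Every partition of the $n$ points into $r$ parts has a part with at most $d$ points.
So it remains to show that $\mathbf o\notin H_S$ for $S=\{a_1<\dots<a_d\}$.

Define $\beta_a\colon Y\to\RR$ by $\beta_a(y)=-|oy|$ on the half-line $a$ and $\beta_a(y)=|oy|$ on the others.
On the union of any two half-lines this function is either linear or an absolute value, so it is convex.
Put $c_1=0$ and $c_{i+1}=c_i+2a_i+1$, and consider the continuous convex function
$$
\Phi(y_1,\ldots,y_d)=\sum_{i=1}^d M^{-c_i}\beta_{a_i}(y_i).
$$
Fix $k$ and let $e(i)=2a_ki-c_i$.
The difference $e(i+1)-e(i)=2(a_k-a_i)-1$ is at least $1$ for $i<k$ and at most $-1$ for $i\ge k$.
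Thus $e(i)\le e(k)-1$ for all $i\ne k$, and
$$
\Phi(p_{a_k})=-M^{e(k)}+\sum_{i\ne k}M^{e(i)}\le M^{e(k)}\Bigl(-1+\frac{d-1}{M}\Bigr)<0 .
$$
The closed convex set $\{\Phi\le\max_k\Phi(p_{a_k})\}$ contains $H_S$.
It does not contain $\mathbf o$, because $\Phi(\mathbf o)=0$.
\end{proof}

\section{A Tverberg theorem for several spaces} \label{several-sec}

So far we have used Theorem~\ref{leray-kkm} only with equal families.
With different families, each part can live in its own space:

\begin{theorem}
\label{several}
For $j=1,\ldots,r$ let $X_j$ be a Hadamard space of dimension at most $d_j$, let $p_a^j$ $(a\in V)$ be points of $X_j$, and let $b_j\colon\Delta\to X_j$ be their barycenter map.
Suppose that $|V|\ge\sum_j(d_j+1)$.

Then there are a weight $w\in\Delta$ and weights $t^1,\ldots,t^r\in\Delta$ with pairwise disjoint supports such that
$$
b_j(t^j)=b_j(w)\qquad\text{for all } j .
$$
\end{theorem}

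\begin{remark}
For $X_j=\RR^{d_j}$ this is a statement about $r$ arbitrary affine maps $b_j\colon\Delta\to\RR^{d_j}$.
Applying Tverberg's theorem to the product of these maps gives the same conclusion, but requires $(r-1)(1+\sum_jd_j)+1$ vertices.
\end{remark}

\begin{proof}
Proposition~\ref{family}, applied in $X_j$ to the squared distances from the points $p_a^j$, gives a $d_j$-Leray KKM family $K_j$.
Take $w$ and $S_1,\ldots,S_r$ from Theorem~\ref{leray-kkm}.
By the last assertion of Proposition~\ref{family} and the uniqueness of barycenters, $b_j(w)=b_j(t^j)$ for some weight $t^j$ supported in $S_j$.
\end{proof}

\section{Another Tverberg theorem, for convex functions} \label{pareto-sec}

On a compact space, such as a compact convex subset of $\RR^d$, the squared distances may be replaced by any continuous convex functions.

\begin{theorem}
\label{pareto}
Let $X$ be a compact Hadamard space of dimension at most $d$, and let $u_a\colon X\to\RR$ $(a\in V)$ be continuous convex functions, where $|V|\ge r(d+1)$.

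Then there are a point $y\in X$ and pairwise disjoint sets $S_1,\ldots,S_r\subseteq V$ of size at most $d+1$ such that, for every $j$, the point $y$ minimizes some convex combination of the functions $u_a$, $a\in S_j$.
\end{theorem}

\begin{remark}
Think of $u_a$ as the cost function of a voter $a$.
Then $y$ is weakly Pareto optimal for each of $r$ disjoint groups of voters.
Consequently no alternative is strictly preferred to $y$ by more than $|V|-r$ voters.
For $X\subset\RR^d$ and $|V|=r(d+1)$, this consequence is the supermajority bound of Greenberg~\cite{gre1979}, who allows more general preferences.
\end{remark}

\begin{remark}
For $d\ge1$ and $r\ge2$ the number $r(d+1)$ is optimal.
This follows from~\eqref{in-hull}, using squared distances in the example of Remark~\ref{compact-example}.
\end{remark}

\begin{proof}
We regularize by a small quadratic term, as is done for quadratic forms in~\cite{km2014}.
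Fix $z_0\in X$ and, for $\eps>0$, put $u_a^\eps(z)=u_a(z)+\eps|z_0z|^2$.
By~\eqref{cn}, each convex combination $\sum_a w_au_a^\eps$ is strictly convex, so it has a unique minimizer $b_\eps(w)$.
A limit of minimizers is a minimizer and $X$ is compact, so $b_\eps$ is continuous.

Proposition~\ref{family} and Theorem~\ref{leray-kkm} give a point $y_\eps$, pairwise disjoint sets $S_j^\eps$ of size at most $d+1$, and weights $t^{j,\eps}$ supported in $S_j^\eps$, such that
$$
\sum_a t^{j,\eps}_au_a^\eps(y_\eps)\le\sum_a t^{j,\eps}_au_a^\eps(z)\qquad\text{for all } z\in X \text{ and all } j .
$$
Choose a sequence $\eps\to0$ along which the sets $S_j^\eps$ are constant and the points $y_\eps$ and the weights $t^{j,\eps}$ converge.
In the limit these inequalities give the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bss1981}
I.~B\'ar\'any, S.~B. Shlosman, and A.~Sz\H{u}cs,
\emph{On a topological generalization of a theorem of Tverberg},
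J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{bs2018}
I.~B\'ar\'any and P.~Sober\'on,
\emph{Tverberg's theorem is 50 years old: a survey},
Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem{bs1998}
D.~Bayer and B.~Sturmfels,
\emph{Cellular resolutions of monomial modules},
J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{bfz2019}
P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler,
\emph{Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints},
J. Eur. Math. Soc. \textbf{21} (2019), 2107--2116.

\bibitem{bh1999}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{chjl2026}
M.~Cho, A.~F. Holmsen, A.~Jung, and H.~Liu,
\emph{Strong invariants and Tverberg numbers in convexity spaces},
arXiv:2607.29403 (2026).

\bibitem{farb2009}
B.~Farb,
\emph{Group actions and Helly's theorem},
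Adv. Math. \textbf{222} (2009), 1574--1588.

\bibitem{flo2011}
G.~Fl{\o}ystad,
\emph{The colorful Helly theorem and colorful resolutions of ideals},
J. Pure Appl. Algebra \textbf{215} (2011), 1255--1262.

\bibitem{gale1984}
D.~Gale,
\emph{Equilibrium in a discrete exchange economy with money},
Internat. J. Game Theory \textbf{13} (1984), 61--64.

\bibitem{gre1979}
J.~Greenberg,
\emph{Consistent majority rules over compact sets of alternatives},
Econometrica \textbf{47} (1979), 627--636.

\bibitem{hat2002}
A.~Hatcher,
\emph{Algebraic topology},
Cambridge University Press, 2002.

\bibitem{iva2014}
S.~Ivanov,
\emph{On Helly's theorem in geodesic spaces},
arXiv:1401.6654 (2014).

\bibitem{km2005}
G.~Kalai and R.~Meshulam,
\emph{A topological colorful Helly theorem},
Adv. Math. \textbf{191} (2005), 305--311.

\bibitem{kar2012}
R.~N. Karasev,
\emph{A topological central point theorem},
Topology Appl. \textbf{159} (2012), 864--868.

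\bibitem{km2014}
R.~Karasev and B.~Matschke,
\emph{Projective center point and Tverberg theorems},
Discrete Comput. Geom. \textbf{52} (2014), 88--101.

\bibitem{kle1999}
B.~Kleiner,
\emph{The local structure of length spaces with curvature bounded above},
Math. Z. \textbf{231} (1999), 409--456.

\bibitem{mw2015}
I.~Mabillard and U.~Wagner,
\emph{Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems},
arXiv:1508.02349 (2015).

\bibitem{ms2005}
E.~Miller and B.~Sturmfels,
\emph{Combinatorial commutative algebra},
Springer, 2005.

\bibitem{mo}
Misha (MathOverflow user 21684),
\emph{Tverberg's theorem in CAT(0) spaces},
question on MathOverflow; reference [11] in~\cite{iva2014}.

\bibitem{oza1987}
M.~\"Ozaydin,
\emph{Equivariant maps for the symmetric group},
preprint, University of Wisconsin--Madison, 1987.

\bibitem{pal2022}
D.~P\'alv\"olgyi,
\emph{Radon numbers grow linearly},
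Discrete Comput. Geom. \textbf{68} (2022), 165--171.

\bibitem{rou2001}
J.-P. Roudneff,
\emph{Partitions of points into simplices with $k$-dimensional intersection. Part I: The conic Tverberg's theorem},
European J. Combin. \textbf{22} (2001), 733--743.

\bibitem{sar1992}
K.~S. Sarkaria,
\emph{Tverberg's theorem via number fields},
Israel J. Math. \textbf{79} (1992), 317--320.

\bibitem{sturm2003}
K.-T. Sturm,
\emph{Probability measures on metric spaces of nonpositive curvature},
Contemp. Math. \textbf{338} (2003), 357--390.

\bibitem{tver1966}
H.~Tverberg,
\emph{A generalization of Radon's theorem},
J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{vol1996}
A.~Yu. Volovikov,
\emph{On a topological generalization of the Tverberg theorem},
Math. Notes \textbf{59} (1996), 324--326.

\bibitem{wei1994}
C.~A. Weibel,
\emph{An introduction to homological algebra},
Cambridge University Press, 1994.

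\end{thebibliography}

\end{document}
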